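\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{example}{Example}[section]

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\tr}{tr}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\cv}{\mathrm{CV}}
\newcommand{\rvar}{\mathrm{R\text{-}VAR}}
\newcommand{\tran}{^{\intercal}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Fr}{\mathrm{F}}
\newcommand{\Indc}[1]{\mathbf{1}\{#1\}}

\title{A short proof of the optimality of antithetic randomization for cross-validation}
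\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the normal means problem, prediction error can be estimated from $K$ train--test folds obtained by adding and subtracting normal noise. Chattopadhyay, Liu and Panigrahi proved that, for smooth estimators, the variance caused by this noise stays bounded as the bias vanishes exactly when the noise is antithetic. They also proved that the jointly normal scheme is minimax in a class of antithetic schemes. We give shorter, self-contained proofs under the same hypotheses. We show that: (i) the first theorem follows from a pointwise comparison of two normal densities and the triangle inequality, with no approximation or limiting argument; (ii) the minimax lower bound and the uniqueness of the optimal scheme both follow from Jensen's inequality for one Gram matrix; and (iii) the same estimates recover their results for estimators with jumps.
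\end{abstract}

\textbf{Keywords:} antithetic sampling, cross-validation, Harnack inequality, risk estimation

\section{Introduction}
\label{sec:intro}

Cross-validation assesses a fitted model on data that played no part in the fit. When the design is fixed or the observations are heterogeneous, holding out some of them may not produce a representative test set. For normal data there is another way to obtain one. Adding normal noise to the data gives a training copy, and subtracting a suitable multiple of the same noise gives an independent test copy \citep{tian2020,oliveira2024}. An average over $K$ repetitions then estimates the prediction error, with a bias that vanishes with the noise level $\alpha$ of the training copy.

The price of a small $\alpha$ is Monte Carlo variance, which is of order $1/\alpha$ when the repetitions are independent. Negatively dependent repetitions are a classical remedy in simulation \citep{hammersley1956,craiu2005}. \citet{liu2024} use jointly normal noise vectors that sum to zero, and find that the variance has a finite limit for smooth estimators. \citet{clp2026}, abbreviated CLP below, allow any exchangeable, equicorrelated noise with normal marginals. Their main theorem says that the zero-sum, or antithetic, condition is both necessary and sufficient for bounded variance. They go on to single out the jointly normal scheme by a minimax criterion, and to treat estimators with jumps.

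Both \citet{liu2024} and CLP bound the variance by first proving a convergence statement as $\alpha\downarrow0$. In CLP this requires the conditional law of the noise given the training copy, a weighted bound on a density ratio, approximation by continuous functions, and the $L_2$ limit of a remainder term. A separate covariance estimate then gives necessity. This paper shows that the main theorem needs much less. The results are those of CLP, with the same numbering, and our contribution lies in the proofs:
\begin{enumerate}[leftmargin=*]
\item Theorem~\ref{thm:main} in Section~\ref{sec:main} obtains necessity and sufficiency from a single inequality, valid at each sufficiently small $\alpha$. We condition on the noise, so that the training copy becomes a deterministic shift of the data, and compare two normal densities. No limit is taken and no function is approximated.
\item Theorem~\ref{thm:minimax} in Section~\ref{sec:minimax} is the minimax theorem. Its lower bound is Jensen's inequality for the Gram matrix of the scheme, and uniqueness is the equality case. This removes the variance formula for general schemes and the characteristic function argument used by CLP.
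\item Theorems~\ref{thm:jumps} and~\ref{thm:control} in Section~\ref{sec:jumps} concern estimators with jumps. Both are read off from one expansion.
\end{enumerate}

Several ingredients come from earlier work. The expansion of the estimator is that of \citet{liu2024} and CLP. A weighted moment bound like our Lemma~\ref{lem:shift} occurs as an intermediate step in the Gaussian-shift continuity lemma of CLP; we prove it directly and observe that it suffices by itself. The density comparison is classical. It is the Harnack inequality for the heat equation on $\R^n$ \citep{hadamard1954,pini1954}, in the sharp form of \citet{liyau1986}. No result from these papers is assumed below.

\section{Prediction error and randomized folds}

\subsection{Model and target}

The data are $Y\sim\calN(\mu,\sigma^2I_n)$, with $\sigma^2>0$ known, and $g:\R^n\to\R^n$ is a measurable estimator of $\mu$. The target is $\mathrm{PE}(g)=\E\|g(Y)-\widetilde Y\|^2$, where $\widetilde Y$ is an independent copy of $Y$. We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_\Fr$ for the Frobenius norm, and $\|X\|_{L_2}=(\E X^2)^{1/2}$ for a real random variable $X$.

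\subsection{The estimator}

Fix $K\ge2$ and $\alpha>0$, and let $W=(\omega^1,\ldots,\omega^K)\in\R^{nK}$ be independent of $Y$. Fold $k$ trains on $Y+\sqrt\alpha\,\omega^k$ and tests on $Y-\omega^k/\sqrt\alpha$. The estimator of \citet{oliveira2024} and \citet{liu2024} is
\begin{equation}
\label{eq:cv}
\cv_\alpha=\frac1K\sum_{k=1}^K\left\{\Big\|g(Y+\sqrt\alpha\,\omega^k)-Y+\frac{\omega^k}{\sqrt\alpha}\Big\|^2-\frac{\|\omega^k\|^2}{\alpha}\right\}.
\end{equation}

\subsection{Admissible schemes}

\begin{assumption}[Equicorrelated noise with normal marginals]
\label{ass:noise}
The vectors $\omega^1,\ldots,\omega^K$ are exchangeable, and each has law $\calN(0,\sigma^2I_n)$. For some $\rho\in[-1/(K-1),1]$, we have $\Cov(\omega^j,\omega^k)=\rho\sigma^2I_n$ whenever $j\ne k$.
\end{assumption}

Joint normality is not assumed. The average $\bar\omega=K^{-1}\sum_k\omega^k$ has mean zero and
\begin{equation}
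\label{eq:avg}
\Var(\bar\omega)=\frac{\sigma^2}{K}\{1+(K-1)\rho\}\,I_n .
\end{equation}
Thus $\bar\omega=0$ almost surely if and only if $\rho=-1/(K-1)$. A scheme with this correlation is called \emph{antithetic}.

\section{Necessity and sufficiency of antithetic randomization}
\label{sec:main}

The conditional mean $\E(\cv_\alpha\mid Y)$ is the same for all admissible schemes. Their mean squared errors therefore differ only through the \emph{reducible variance}
\[
\rvar(\cv_\alpha)=\E\{\Var(\cv_\alpha\mid Y)\}.
\]
We study it under the smoothness condition of CLP, which uses weak differentiability in the sense of \citet{stein1981}.

\begin{assumption}[Smoothness and moments]
\label{ass:smooth}
There is a measurable map $\nabla g:\R^n\to\R^{n\times n}$ such that, for almost every pair $(y,z)$,
\[
g(y+z)-g(y)=\int_0^1\nabla g(y+tz)\,z\,\rd t .
\]
For some $\alpha_0>0$ and $Y^*\sim\calN(\mu,(1+\alpha_0)\sigma^2I_n)$, both $\E\|g(Y^*)\|^4$ and $\E\|\nabla g(Y^*)\|_\Fr^2$ are finite.
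\end{assumption}

Define
\[
c_\rho(g)=\frac{4\sigma^2}{K}\{1+(K-1)\rho\}\;\E\|g(Y)-Y\|^2 .
\]

\begin{theorem}[Bounded reducible variance characterizes antithetic schemes]
\label{thm:main}
Under Assumptions~\ref{ass:noise} and~\ref{ass:smooth}, there is a finite constant $C$, independent of $\alpha$, $K$ and the scheme, such that
\begin{equation}
\label{eq:main}
\left|\sqrt{\rvar(\cv_\alpha)}-\sqrt{c_\rho(g)/\alpha}\,\right|\le C
\qquad\text{for }0<\alpha\le\alpha_0/2 .
\end{equation}
In particular, if $\rho$ is fixed and $\E\|g(Y)-Y\|^2>0$, then as $\alpha\downarrow0$,
\[
\rvar(\cv_\alpha)=
\begin{cases}
O(1)&\text{if }\rho=-1/(K-1),\\
\Theta(1/\alpha)&\text{if }\rho>-1/(K-1).
\end{cases}
\]
\end{theorem}

Appendix~\ref{app:main} contains the proof. The estimator is the sum of a term that is linear in $\bar\omega$ and a remainder that is bounded in $L_2$. The linear term has reducible variance exactly $c_\rho(g)/\alpha$, and \eqref{eq:main} is the triangle inequality.

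Since $C$ does not depend on $K$ or $\rho$, these may also vary with $\alpha$. When $\E\|g(Y)-Y\|^2>0$, the reducible variance is then bounded if and only if $\{1+(K-1)\rho\}/K=O(\alpha)$. For $\rho=0$ this agrees with the advice of \citet{oliveira2024} to take $K$ of order $1/\alpha$.

\section{Minimax optimality of the jointly normal scheme}
\label{sec:minimax}

Theorem~\ref{thm:main} does not distinguish between antithetic schemes. CLP compare them within the following class. Take $Z\sim\calN(0,\sigma^2I_d)$ with $d\ge n$. Independently of $Z$, take an exchangeable family $M=(M^1,\ldots,M^K)$ of random $n\times d$ matrices with
\begin{equation}
\label{eq:class}
M^k(M^k)\tran=I_n\quad\text{for every }k,\qquad \sum_{k=1}^KM^k=0,
\end{equation}
and put $\omega^k=M^kZ$. Let $\mathcal M$ be the class of these schemes.

The \emph{Gram matrix} $G$ of the scheme is the $nK\times nK$ matrix with blocks $M^j(M^k)\tran$. Let $\Gamma$ be the $K\times K$ matrix with diagonal entries $1$ and all other entries $-1/(K-1)$, so that $\|\Gamma\|_\Fr^2=K^2/(K-1)$. The next proposition is verified in Appendix~\ref{app:gram}.

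\begin{proposition}[The Gram matrix of a scheme]
\label{prop:gram}
For every scheme in $\mathcal M$,
\[
W\mid M\sim\calN(0,\sigma^2G),\qquad \tr G=nK,\qquad \E G=\Gamma\otimes I_n ,
\]
and Assumption~\ref{ass:noise} holds with $\rho=-1/(K-1)$.
\end{proposition}

\begin{example}[The scheme of \citealp{liu2024}]
\label{ex:normal}
Let $v_1,\ldots,v_K$ be the rows of $\{K/(K-1)\}^{1/2}(I_K-\mathbf 1\mathbf 1\tran/K)$, listed in uniformly random order, and put $M^k=v_k\otimes I_n$. The rows sum to zero and satisfy $v_jv_k\tran=\Gamma_{jk}$. Hence \eqref{eq:class} holds, $G=\Gamma\otimes I_n$ is constant, and $W$ is jointly normal.
\end{example}

\begin{theorem}[The minimax scheme]
\label{thm:minimax}
Let $\mathcal G$ consist of the estimators that satisfy Assumption~\ref{ass:smooth} and $\E\|\nabla g(Y)\|_\Fr^2=1$. The limit $V(M;g)=\lim_{\alpha\downarrow0}\rvar(\cv_\alpha)$ exists for all $M\in\mathcal M$ and $g\in\mathcal G$, and
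\[
\inf_{M\in\mathcal M}\,\sup_{g\in\mathcal G}V(M;g)=\frac{8\sigma^4}{K-1}.
\]
The schemes that attain the infimum are exactly those for which $W$ is jointly normal.
\end{theorem}

The proof, in Appendix~\ref{app:minimax}, computes the variance of a quadratic form in only two cases. The first is a jointly normal scheme, where the answer is due to \citet{liu2024}. The second is an estimator proportional to the identity map, which is also the test case of CLP up to a constant. There $V(M;g)$ is a multiple of $\E\|G\|_\Fr^2$. As $\E G$ is the same for all schemes, it is best for $G$ not to be random. \citet[Proposition~2]{farell2026} uses a related Frobenius norm comparison to rank jointly normal zero-sum couplings of Langevin chains.

\section{Extensions to estimators with jumps}
\label{sec:jumps}

\subsection{Reducible variance}

CLP also consider estimators
\begin{equation}
\label{eq:jumps}
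g(y)=f_0(y)+\sum_{\ell=1}^ma_\ell(y)\Indc{h_\ell(y)>0},
\end{equation}
with measurable $h_\ell:\R^n\to\R$, under the following conditions.

\begin{assumption}[Smooth pieces and regular boundaries]
\label{ass:jumps}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Assumption~\ref{ass:smooth} holds for each of $f_0,a_1,\ldots,a_m$.
\item Each $h_\ell$ is Lipschitz, with constant $L_\ell$.
\item On some interval $(-t_0,t_0)$, each $h_\ell(Y)$ has a density $p_\ell$, and the function $t\mapsto p_\ell(t)\,\E\{\|a_\ell(Y)\|^2\mid h_\ell(Y)=t\}$ is essentially bounded.
\end{enumerate}
\end{assumption}

\begin{theorem}[Rates in the presence of jumps]
\label{thm:jumps}
Under Assumptions~\ref{ass:noise} and~\ref{ass:jumps}, as $\alpha\downarrow0$,
\[
\sqrt{\rvar(\cv_\alpha)}=\sqrt{c_\rho(g)/\alpha}+O(\alpha^{-1/4}).
\]
If $\E\|g(Y)-Y\|^2>0$, the reducible variance is therefore $O(\alpha^{-1/2})$ for antithetic schemes and $\Theta(1/\alpha)$ for all others.
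\end{theorem}

\subsection{A control variate}

The control variate of CLP is $\E(J_\alpha\mid Y)-J_\alpha$, where
\[
J_\alpha=\frac{2}{K\sqrt\alpha}\sum_{k=1}^K\sum_{\ell=1}^m\langle\omega^k,a_\ell(Y)\rangle\,\Indc{h_\ell(Y+\sqrt\alpha\,\omega^k)>0}.
\]
Adding it gives $\widetilde\cv_\alpha=\cv_\alpha-J_\alpha+\E(J_\alpha\mid Y)$, which has the same conditional mean as $\cv_\alpha$.

\begin{theorem}[Rates after adjustment]
\label{thm:control}
Under Assumptions~\ref{ass:noise} and~\ref{ass:jumps}(i), as $\alpha\downarrow0$,
\[
\sqrt{\rvar(\widetilde\cv_\alpha)}=\sqrt{c_\rho(f_0)/\alpha}+O(1).
\]
If $\E\|f_0(Y)-Y\|^2>0$, the adjusted estimator therefore has bounded reducible variance if and only if the scheme is antithetic.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:jumps}. The treatment of boundary crossings there follows CLP.

\appendix

\section{Proofs}

Throughout, $\ep=\sqrt\alpha$, and $\omega\sim\calN(0,\sigma^2I_n)$ is independent of $Y$. For $X\in L_2$, put $s(X)=\sqrt{\rvar(X)}=\|X-\E(X\mid Y)\|_{L_2}$. The map $X\mapsto X-\E(X\mid Y)$ is an orthogonal projection, so the triangle inequality gives
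\begin{equation}
\label{eq:triangle}
|s(X)-s(X')|\le\|X-X'\|_{L_2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

\begin{lemma}[Shift inequality]
\label{lem:shift}
There is a finite $B=B(n,\sigma,\alpha_0)$ such that, for all measurable $f\ge0$ and $0\le r\le\sqrt{\alpha_0/2}$,
\[
\E\{(1+\|\omega\|^4)f(Y+r\omega)\}\le B\,\E f(Y^*).
\]
\end{lemma}

\begin{proof}
For $u,z\in\R^n$, the Cauchy--Schwarz inequality gives
\[
\frac{\|u-\mu\|^2}{1+\alpha_0}\le\|u-\mu-z\|^2+\frac{\|z\|^2}{\alpha_0}.
\]
So the density of $Y+z$ is everywhere at most $(1+\alpha_0)^{n/2}e^{\|z\|^2/(2\alpha_0\sigma^2)}$ times that of $Y^*$. Condition on $\omega$ and take $z=r\omega$. The claim follows with
\[
B=(1+\alpha_0)^{n/2}\,\E\big\{(1+\|\omega\|^4)\,e^{\|\omega\|^2/(4\sigma^2)}\big\}<\infty.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Expand the square in \eqref{eq:cv} and apply Assumption~\ref{ass:smooth} at the pair $(Y,\ep\omega^k)$, which has a density. Almost surely,
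\begin{equation}
\label{eq:expand}
\cv_\alpha=T+\frac1K\sum_{k=1}^KR_\ep^k,\qquad T=\frac2\ep\langle\bar\omega,\,g(Y)-Y\rangle,
\end{equation}
where
\[
R_\ep^k=\|g(Y+\ep\omega^k)-Y\|^2+2\int_0^1(\omega^k)\tran\nabla g(Y+t\ep\omega^k)\,\omega^k\,\rd t .
\]
We have $\|a-b\|^2\le2\|a\|^2+2\|b\|^2$ and $|w\tran Aw|\le\|w\|^2\|A\|_\Fr$. Hence Minkowski's inequality and Lemma~\ref{lem:shift}, with $f=\|g\|^4$ and $f=\|\nabla g\|_\Fr^2$, give for $\alpha\le\alpha_0/2$
\[
\|R_\ep^k\|_{L_2}\le 2\sqrt{\E\|Y\|^4}+2\sqrt{B\,\E\|g(Y^*)\|^4}+2\sqrt{B\,\E\|\nabla g(Y^*)\|_\Fr^2}=:C .
\]
By \eqref{eq:triangle}, $|s(\cv_\alpha)-s(T)|\le C$. Since $\bar\omega$ is independent of $Y$, \eqref{eq:avg} gives $s(T)^2=c_\rho(g)/\alpha$, which is finite by the lemma at $r=0$. This proves \eqref{eq:main}. The two rates follow because $c_\rho(g)$ is zero in the first case and positive in the second.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:gram}}
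\label{app:gram}

\begin{proof}
Given $M$, the vector $W$ is a linear image of $Z$ with covariance $\sigma^2G$. The diagonal blocks of $G$ equal $I_n$, so $\tr G=nK$ and each $\omega^k$ is $\calN(0,\sigma^2I_n)$. Each block row of $G$ sums to zero, and by exchangeability the off-diagonal blocks have a common mean. That mean must be $-I_n/(K-1)$. Thus $\E G=\Gamma\otimes I_n$ and $\Var(W)=\sigma^2\Gamma\otimes I_n$. The $\omega^k$ inherit exchangeability from $M$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:minimax}}
\label{app:minimax}

\begin{proof}
\emph{The limit.} This step is the usual density argument, which CLP also use. Let $F$ be vector or matrix valued, with $\E\|F(Y^*)\|^p<\infty$ for some $p\ge1$; matrices carry the Frobenius norm. Then
\[
\big[\E\{(1+\|\omega\|^4)\,\|F(Y+r\omega)-F(Y)\|^p\}\big]^{1/p}\longrightarrow0\qquad\text{as }r\downarrow0 .
\]
For bounded continuous $F$ this is dominated convergence. Such functions are dense in $L_p$ of the law of $Y^*$, and by Lemma~\ref{lem:shift} a change of size $\delta$ in that norm moves the left side by at most $2B^{1/p}\delta$, uniformly in small $r$. This proves the claim.

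Taking $(F,p)=(g,4)$ and $(\nabla g,2)$ shows that the two terms of $R_\ep^k$ converge in $L_2$ to $\|g(Y)-Y\|^2$ and $2(\omega^k)\tran H\omega^k$, where $H$ is the symmetric part of $\nabla g(Y)$. The first limit is a function of $Y$, and $T=0$ in \eqref{eq:expand}. By \eqref{eq:triangle}, the limit $V(M;g)$ exists and
\begin{equation}
\label{eq:limit}
V(M;g)=\frac4{K^2}\,\E\big[\Var\{W\tran(I_K\otimes H)W\mid Y\}\big].
\end{equation}

We use the following standard fact twice. If $X\sim\calN(0,\Sigma)$ and $A$ is symmetric, then $X\tran AX$ has mean $\tr(A\Sigma)$ and variance $2\tr\{(A\Sigma)^2\}$, as one sees by diagonalizing $\Sigma^{1/2}A\Sigma^{1/2}$.

\emph{Upper bound.} If $W$ is jointly normal, as in Example~\ref{ex:normal}, its law is $\calN(0,\sigma^2\Gamma\otimes I_n)$. Since $\|H\|_\Fr\le\|\nabla g(Y)\|_\Fr$, \eqref{eq:limit} gives for every $g\in\mathcal G$
\[
V(M;g)=\frac{8\sigma^4}{K^2}\,\|\Gamma\|_\Fr^2\;\E\|H\|_\Fr^2\le\frac{8\sigma^4}{K-1}.
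\]

\emph{Lower bound and uniqueness.} Take any $M\in\mathcal M$ and $g_\star(y)=y/\sqrt n$, which belongs to $\mathcal G$. Given $M$, the variable $\|W\|^2$ has constant mean $\sigma^2nK$ and variance $2\sigma^4\|G\|_\Fr^2$. By \eqref{eq:limit} and Jensen's inequality,
\[
V(M;g_\star)=\frac{4\Var(\|W\|^2)}{nK^2}
=\frac{8\sigma^4}{nK^2}\,\E\|G\|_\Fr^2
\ge\frac{8\sigma^4}{nK^2}\,\|\E G\|_\Fr^2=\frac{8\sigma^4}{K-1}.
\]
The two bounds give the minimax value and show that every jointly normal scheme attains it. Conversely, a scheme that attains it has equality in the last display, so $G$ is almost surely constant. The conditional law $\calN(0,\sigma^2G)$ of $W$ then does not depend on $M$, and $W$ is jointly normal.
\end{proof}

\subsection{Proofs of Theorems~\ref{thm:jumps} and~\ref{thm:control}}
\label{app:jumps}

Write $O_2(b)$ for a random variable whose $L_2$ norm is $O(b)$ as $\ep\downarrow0$. For each $f\in\{f_0,a_1,\ldots,a_m\}$, the estimates in Appendix~\ref{app:main} show that $\|f(Y+\ep\omega^k)\|^2$ and $\ep^{-1}\langle\omega^k,f(Y+\ep\omega^k)-f(Y)\rangle$ are $O_2(1)$. Multiplication by an indicator preserves this. Expanding \eqref{eq:cv} and substituting \eqref{eq:jumps} therefore gives, under Assumption~\ref{ass:jumps}(i) alone,
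\begin{equation}
\label{eq:frozen}
\cv_\alpha=\frac2\ep\langle\bar\omega,\,f_0(Y)-Y\rangle+J_\alpha+O_2(1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:control}]
The adjustment replaces $J_\alpha$ in \eqref{eq:frozen} by a function of $Y$, which does not affect $s$. By \eqref{eq:avg}, the first term has reducible variance $c_\rho(f_0)/\alpha$. Now apply \eqref{eq:triangle}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:jumps}]
There is a finite $C'$ such that
\[
\E\big[\|a_\ell(Y)\|^2\,\Indc{|h_\ell(Y)|\le b}\big]\le C'b\qquad\text{for all }b\ge0 .
\]
For $b<t_0$ this follows from Assumption~\ref{ass:jumps}(iii), and for $b\ge t_0$ from $\E\|a_\ell(Y)\|^2<\infty$. The indicators $\Indc{h_\ell(Y+\ep\omega^k)>0}$ and $\Indc{h_\ell(Y)>0}$ can differ only if $|h_\ell(Y)|\le L_\ell\ep\|\omega^k\|$. Conditioning on $\omega^k$, we see that replacing the first by the second changes the corresponding summand of $J_\alpha$ by a variable with second moment at most
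\[
\frac{4}{K^2\ep^2}\,C'L_\ell\,\ep\,\E\|\omega\|^3=O(\ep^{-1}).
\]
After these replacements, \eqref{eq:frozen} reads
\[
\cv_\alpha=\frac2\ep\langle\bar\omega,\,g(Y)-Y\rangle+O_2(\ep^{-1/2}),
\]
and \eqref{eq:avg} and \eqref{eq:triangle} complete the proof.
\end{proof}

\end{document}
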